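\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{(\thetheorem)}\ }
\newcommand{\pref}[1]{\textup{(\ref{#1})}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\CC}{\mathcal C}

\title{Graphs and the Regularity of Ideals\\ generated by Bilinear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
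\maketitle

\begin{abstract}
Let $S$ be a polynomial ring in $n$ pairs of variables over a field, and $I$ an ideal generated by forms each of which is bilinear in two of the pairs. We prove that $\reg S/I\le n$. This settles the conjecture of Kahle and Kr\"usemann on the regularity of parity binomial edge ideals. For these ideals we also compute the local cohomology from the graph, in every characteristic, and show that the bound is attained exactly by disjoint unions of odd cycles.
\end{abstract}

\section{Introduction}

Let $K$ be a field, $S=K[x_i,y_i\mid 1\le i\le n]$, and $G$ a simple graph on $[n]=\{1,\ldots,n\}$. The minors $[i,j]=x_iy_j-x_jy_i$ attached to the edges of $G$ generate the \emph{binomial edge ideal} $J_G$ of Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and Ohtani \cite{Oh}. Matsuda and Murai \cite{MM} deduced from its squarefree initial ideal that $\reg S/J_G\le n-1$. Kiani and Saeedi Madani \cite{KS} showed that only paths attain this bound, and \`Alvarez Montaner \cite{AM} described the local cohomology of $S/J_G$.

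Much less is known when the minor is replaced by another bilinear form.

Herzog, Macchia, Saeedi Madani and Welker \cite{HMSW} studied the ideals generated by the forms $x_ix_j+y_iy_j$, which define orthogonal representations in the plane, and by the permanents $x_iy_j+x_jy_i$. Kahle, Sarmiento and Windisch \cite{KSW} introduced the \emph{parity binomial edge ideal}
$$\II_G=(x_ix_j-y_iy_j\mid \{i,j\}\text{ is an edge of }G).$$
Over an algebraically closed field of characteristic not two, these three ideals differ only by a change of coordinates. If $G$ is bipartite, they are also equivalent to $J_G$. Odd cycles change the picture: in their presence $\II_G$ is not even radical in characteristic two.

Kahle and Kr\"usemann \cite{KK} conjectured that
\begin{equation}\tag{$*$}\label{conj}
\reg S/\II_G\le n .
\end{equation}
Hoang and Kahle \cite{HK} proved that the regularity is $3$ for complete graphs with an odd cycle, and recorded \eqref{conj} as open. Kumar \cite{Ku} bounded the regularity from below by the lengths of induced paths and induced odd cycles, and obtained upper bounds for special graphs. Recent work of Dey, Jayanthan and Sane \cite{DJS} treats unmixedness for cactus and chordal graphs. To our knowledge, \eqref{conj} has remained open.

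We prove \eqref{conj} for a much larger class of ideals. Put $L_i=Kx_i+Ky_i$ and call it the $i$-th \emph{column}. In this paper a \emph{linear form} is an element of some $L_i$, and a \emph{bilinear form} is an element of some $L_iL_j$ with $i\ne j$. An ideal generated by linear and bilinear forms is called a \emph{bilinear ideal}. The coefficients are arbitrary, and several generators may use the same two columns. We show that $\reg S/I\le n$ for every bilinear ideal $I$ over every field.

The method comes from \cite[Section 4]{Oh}. Ohtani decomposes $J_G$ at a vertex $v$: either the column $v$ vanishes, or a three-term identity produces a new minor for any two neighbors of $v$. Parity binomial edge ideals are not closed under the second operation, but bilinear ideals are. We perform both operations on graded components instead of prime ideals, so that no reducedness is needed. In multidegree $(1,\ldots,1)$, the same rule for producing new forms, and a case distinction like that of Section~3, appear in Bravyi's algorithm for quantum 2-SAT \cite{Br}.

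Section~2 sets up the two operations. Section~3 proves the bound. In Section~4 we compute the local cohomology when each edge of a graph carries one nondegenerate form. In Section~5 we deduce exact formulas for the depth and regularity of $S/\II_G$, determine when equality holds in \eqref{conj}, and improve \eqref{conj} for graphs with large cliques.

\section{Preliminaries}

\para\label{grading}
We grade $S$ by $\mathbb Z^n$, giving $L_i$ the degree $e_i$. All ideals and modules are graded in this sense. For $a\in\mathbb Z^n$ put $|a|=\sum a_i$ and $\supp a=\{i\mid a_i\ne0\}$. Inequalities between degrees are componentwise, and $\one=(1,\ldots,1)$.

For $U\subset[n]$ put $S_U=K[x_i,y_i\mid i\in U]$ and $I_U=I\cap S_U$. The ideal $I_U$ is generated by those homogeneous generators of $I$ which lie in $S_U$. In particular, it is bilinear if $I$ is.

\para\label{facts}
Let $\m$ be the ideal of all variables. For a finitely generated module $M$,
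$$\reg M=\sup\{r+|a| \mid H^r_\m(M)_a\ne0\}.$$
The dimensions of these components do not change when $K$ is extended, so \emph{we assume that $K$ is algebraically closed}. We use three standard facts.

(a) If $M$ has a finite filtration and $H^r_\m(M)_a\ne0$, then $H^r_\m(N)_a\ne0$ for one of its successive quotients $N$.

(b) If $M$ is finitely generated over a subring generated by linear forms, then its local cohomology can be computed over that subring.

(c) For modules over disjoint sets of variables, the local cohomology of $M\otimes_KN$ is the tensor product of those of $M$ and $N$. Hence regularity is additive.

\para\label{trunc}
For an ideal $I$, consider the submodule
$$T(I)=\bigoplus_{a\ge\one}(S/I)_a$$
of $S/I$. For any monomial order,
$$\dim_K H^r_\m(T(I))_a\le\dim_K H^r_\m(T(\ini I))_a .$$
Indeed, the Gr\"obner degeneration of $S/I$ is a graded family which is flat over $K[u]$. Its part in degrees $\ge\one$ is a direct summand over $K[u]$, so it is a flat family degenerating $T(I)$ to $T(\ini I)$. The usual semicontinuity of local cohomology applies to it, as in \cite{Sb}.

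\begin{lemma}\label{filt}
The module $S/I$ has a filtration whose successive quotients are the modules $T(I_U)$, $U\subset[n]$. Here $T(I_U)$ is formed over $S_U$, and the columns outside $U$ act on it as zero.
\end{lemma}

\begin{proof}
List the subsets of $[n]$ as $U_1,U_2,\ldots$ in order of nonincreasing size. Multiplication by a variable can only enlarge the support of a degree. So the components $(S/I)_a$ with $\supp a\in\{U_1,\ldots,U_k\}$ form a submodule $F_k$, and $F_k/F_{k-1}\cong T(I_{U_k})$.
\end{proof}

\para\label{star}
Let $v,j,k$ be distinct, and take bilinear forms
$$\beta=x_v\lambda+y_v\lambda',\qquad \gamma=x_v\mu+y_v\mu'\qquad(\lambda,\lambda'\in L_j,\ \ \mu,\mu'\in L_k).$$
Put $\beta*\gamma=\lambda\mu'-\lambda'\mu\in L_jL_k$. Then
\begin{equation}\tag{$\dagger$}\label{id}
x_v(\beta*\gamma)=\mu'\beta-\lambda'\gamma,\qquad y_v(\beta*\gamma)=\lambda\gamma-\mu\beta .
\end{equation}
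We have $[v,j]*[v,k]=[j,k]$, and in this case \eqref{id} is the identity used by Ohtani.

\para\label{completion}
Let $I$ be a bilinear ideal. Its generators have degrees $\le\one$, so $I_a=S_{a-\one}I_\one$ for $a\ge\one$. Thus $T(I)$ depends only on $I_\one$.

The \emph{completion} $\bar I$ is the ideal generated by all linear and bilinear forms whose multiples of degree $\one$ all lie in $I$. It contains $I$, and $\bar I_\one=I_\one$. This and \eqref{id} give the following properties.

(1) $T(\bar I)=T(I)$.

(2) If $\beta,\gamma\in\bar I$ are as in \pref{star}, then $\beta*\gamma\in\bar I$.

(3) If $\ell\in L_i$ and $\ell L_j\subset\bar I$ for some $j\ne i$, then $\ell\in\bar I$.

\para\label{segre}
For a nonempty set $C\subset[n]$ let $I_2(C)=([i,j]\mid i,j\in C)\subset S_C$. The substitution $x_i\mapsto x$, $y_i\mapsto y$ identifies $(S_C/I_2(C))_a$ with $K[x,y]_{|a|}$ for every $a\in\mathbb N^C$.

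A bilinear form is \emph{nondegenerate} if its $2\times2$ coefficient matrix is invertible. A nondegenerate form in $L_iL_j$ becomes $[i,j]$ after a change of basis of $L_j$.

\section{Regularity}

Our first main result is the following.

\begin{theorem}\label{main}
If $I\subset S$ is a bilinear ideal, then $\reg T(I)\le n$ and $\reg S/I\le n$.
\end{theorem}

\begin{example}
Let $G$ be a triangle. Then
$$(x_1x_2-y_1y_2)*(x_1x_3-y_1y_3)=-[2,3],$$
so the completion of $\II_G$ contains two independent forms on the columns $2$ and $3$. The ideal $\II_G$ is a complete intersection of three quadrics, so $\reg S/\II_G=3=n$.
\end{example}

The second inequality of Theorem~\ref{main} follows from the first, applied to each $I_U$, and Lemma~\ref{filt}. We now prove the first. We begin with the case of at most one form on each pair of columns.

\begin{lemma}\label{gb}
Let $I$ be generated by bilinear forms. Assume that each space $I\cap L_iL_j$ has dimension at most one, and that the bilinear forms in $I$ are closed under $*$. If $H^r_\m(T(I))_a\ne0$, then $a\le0$ and $r+|a|\le n$.
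\end{lemma}

\begin{proof}
Let $\beta_{ij}$ span $I\cap L_iL_j$ whenever this space is nonzero. After a general change of basis in each column and a rescaling, each $\beta_{ij}$ has coefficient $1$ at $x_ix_j$. Take a monomial order with $x_i>y_i$ for all $i$. Then $\ini\beta_{ij}=x_ix_j$.

We claim that the $\beta_{ij}$ form a Gr\"obner basis. Pairs with coprime initial monomials need no check, so let $\beta=\beta_{vj}$ and $\gamma=\beta_{vk}$ with $j\ne k$. In the notation of \pref{star} we have $\lambda=x_j+cy_j$ and $\mu=x_k+c'y_k$ with $c,c'\in K$. By \eqref{id}, the $S$-polynomial is
$$x_k\beta-x_j\gamma=-y_v(\beta*\gamma)-c'y_k\beta+cy_j\gamma .$$
Here $\beta*\gamma$ is zero or a scalar multiple of $\beta_{jk}$. Each nonzero summand on the right has initial monomial smaller than $x_vx_jx_k$. The claim follows from Buchberger's criterion \cite[Chapter 2]{CLO}.

For a monomial, let $F$ be the set of indices $i$ such that $x_i$ divides it. The module $T(\ini I)$ has as a basis the monomials of degree $\ge\one$ for which $F$ contains no pair $\{i,j\}$ carrying a form $\beta_{ij}$. Filter it by the sets $F$, as in Lemma~\ref{filt}. The quotient belonging to $F$ is free of rank one over $K[y_1,\ldots,y_n][x_i\mid i\in F]$, with generator
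$$\prod_{i\in F}x_i\prod_{i\notin F}y_i$$
of degree $\one$. Its local cohomology occurs only for $r=n+|F|$ and $a\le-\sum_{i\in F}e_i$. Now apply \pref{facts}(a) and \pref{trunc}.
\end{proof}

\para\label{stronger}
For the induction we need a slightly stronger statement. Let $R=K[\varepsilon]/(\varepsilon^2)$, placed in degree zero. Call an ideal $J\subset R\otimes_KS$ \emph{admissible} if it is generated by

(i) bilinear forms with coefficients in $K$,

(ii) elements of the spaces $R\otimes L_i$, and

(iii) elements of $R$.

\noindent Put $T(J)=\bigoplus_{a\ge\one}((R\otimes S)/J)_a$, regarded as an $S$-module. We prove by induction on $n$ that $\reg T(J)\le n$ for every admissible $J$. A bilinear ideal $I$ is covered by taking $J=(I,\varepsilon)$. The case $n=0$ is clear, so let $n>0$.

\para\label{case1}
Suppose that $J$ has a generator $\lambda+\varepsilon\mu$ with $\lambda,\mu\in L_k$ and $\lambda\ne0$. Extend $\lambda$ to a basis $\lambda,w$ of $L_k$. Then $\lambda+\varepsilon\mu,w$ is an $R$-basis of $R\otimes L_k$, so
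$$R[x_k,y_k]/(\lambda+\varepsilon\mu)=R[w].$$
In this quotient, each other generator involving the column $k$ takes the form $wg$, where $g\in R$ or $g\in R\otimes L_j$ for some $j\ne k$. These elements $g$, together with the generators not involving $k$, generate an admissible ideal $J'$ on $n-1$ columns. Since we only look at degrees with $a_k\ge1$,
$$T(J)\cong wK[w]\otimes_KT(J')$$
as a module over $K[w]\otimes S_{[n]\setminus\{k\}}$. By \pref{facts} and induction, $\reg T(J)\le1+(n-1)$.

\para\label{case2}
Suppose that there is no such generator. If a generator of kind (iii) is a unit, then $T(J)=0$. Otherwise all generators of kinds (ii) and (iii) are multiples of $\varepsilon$. Then $J=I\oplus\varepsilon I'$, where $I$ is a bilinear ideal and $I'$ is a bilinear ideal or $S$. Hence $T(J)\cong T(I)\oplus T(I')$.

It therefore suffices to treat a bilinear ideal $I$, and by \pref{completion} we may assume that $I=\bar I$. If $I$ contains a nonzero linear form, then \pref{case1} applies to $(I,\varepsilon)$. So assume that it contains none, and put $W_{ij}=I\cap L_iL_j$. If all $W_{ij}$ have dimension at most one, then Lemma~\ref{gb} applies.

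\para\label{case3}
It remains to consider the case $\dim W_{ij}\ge2$ for some $i,j$. A space of degenerate forms of dimension at least two is $\ell L_j$ or $L_i\ell$ for a nonzero linear form $\ell$. By \pref{completion}(3), $W_{ij}$ contains no such space. So it contains a nondegenerate form, which we may take to be $[i,j]$.

Let $Q\subset K[x,y]_2$ be the image of $W_{ij}$ under the substitution of \pref{segre}, and put $A=K[x,y]/(Q)$. Then $\dim Q=\dim W_{ij}-1\ge1$, and
$$\bigl(S_{\{i,j\}}/(W_{ij})\bigr)_{(a_i,a_j)}\cong A_{a_i+a_j}\qquad(a_i,a_j\ge1).$$
Write $S'=S_{[n]\setminus\{i,j\}}$.

\para\label{case4}
Assume that $\dim Q\ge2$. The space $Q$ does not contain $\ell x$ and $\ell y$ for any $\ell\ne0$ of degree one, since otherwise $W_{ij}$ would contain a space of the kind excluded above. Hence $Q$ is spanned by two coprime quadrics. So $A_2\cong K$ and $A_d=0$ for $d\ge3$, and $T(I)$ is concentrated in degrees with $a_i=a_j=1$.

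Let $I'\subset S'$ be generated by $I\cap S'$ and by the images of the spaces $L_jW_{ik}+L_iW_{jk}$ in $A_2\otimes L_k\cong L_k$, for $k\ne i,j$. This is a bilinear ideal, and $T(I)\cong A_2\otimes T(I')$. The factor $A_2$ is a copy of $K$ in total degree two. By induction, $\reg T(I)\le2+(n-2)$.

\para\label{case5}
Finally, assume that $Q=Kq$. Making the same change of basis in $L_i$ and $L_j$, we may assume that $y$ does not divide $q$. Put $R'=K[x]/(q(x,1))$. Setting $y=1$ identifies $A_d$ with $R'$ for every $d\ge1$.

Let $J'\subset R'\otimes S'$ be generated by $I\cap S'$ and by the elements of $R'\otimes L_k$ obtained from $W_{ik}$ and $W_{jk}$ by substituting $x_i,x_j\mapsto x$ and $y_i,y_j\mapsto1$. Fix $a_i,a_j\ge1$. To reach this bidegree, a generator of $I$ outside $W_{ij}$ is multiplied by forms in the columns $i,j$ of total degree at least $a_i+a_j-1\ge1$. The images of these forms fill $R'$. It follows that
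$$T(I)\cong y_iy_jK[y_i,y_j]\otimes_KT(J')$$
as a module over $K[y_i,y_j]\otimes S'$.

If $q$ has a double root, then $R'\cong R$ and $J'$ is admissible. Otherwise $R'\cong K\times K$, and $T(J')$ is the direct sum of the modules $T$ of two bilinear ideals. In both cases induction gives $\reg T(I)\le2+(n-2)$. This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
No such bound holds if trilinear forms are allowed. By \cite{MaMe,BS}, there are lists of $O(k)$ differences of monomials, of bounded degree and in $O(k)$ variables, whose syzygies are not generated in degrees below $2^{2^k}$. Introduce new variables for copies of variables and for partial products, so that each polynomial becomes $u-v$ or $u-vw$ with distinct variables. Replace each variable $u$ by $x_u/y_u$ and clear denominators. This gives bilinear and trilinear forms on $O(k)$ columns. Setting all $y_u=1$ and substituting for the new variables maps their syzygies onto those of the original list, and multiplies degrees by at most a constant. So the regularity grows doubly exponentially.
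\end{remark}

\section{Local Cohomology}

In this section, $I$ is generated by one nondegenerate form in $L_iL_j$ for each edge $\{i,j\}$ of a simple graph $G$. We write $G[U]$ for the induced subgraph on $U$, and identify its components with their vertex sets.

\para\label{schemes}
Let $X_U\subset(\PP^1)^U$ be the subscheme defined by $I_U$; in particular $X_\emptyset$ is a point. It is the product of the schemes $X_C$ over the components $C$ of $G[U]$. For $U\subset U'$ there is a projection $X_{U'}\to X_U$.

Let $G[C]$ be connected. Choose a spanning tree, and choose bases of the columns so that the forms on its edges are minors. By \pref{completion}(2), the completion of $I_C$ contains $I_2(C)$. Let $Q_C\subset K[x,y]_2$ be spanned by the images of the remaining forms, and put $A=K[x,y]/(Q_C)$. By \pref{segre},
$$T(I_C)\cong\bigoplus_{a\ge\one}A_{|a|},$$
and $X_C$ is $\operatorname{Proj}A$, embedded diagonally.

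Call $C$ \emph{balanced} if $Q_C=0$, that is, if $X_C\cong\PP^1$. Otherwise $X_C$ is finite, possibly empty or nonreduced. A connected subset of a balanced set is balanced.

\para\label{types}
Fix $b\in\mathbb N^n$ and put $B=\supp b$. For $U\supset B$, call a component $C$ of $G[U]$ \emph{marked} if it is balanced and meets $B$. It determines a \emph{block} $D=C\cap B$ and a curve $\Lambda_D\cong\PP^1$, the image of $X_C$ in $(\PP^1)^D$. The \emph{type} $\tau$ of $U$ is the set of its blocks together with their curves. We write $|\tau|$ for the number of blocks and $b(D)=\sum_{v\in D}b_v$.

Adding a vertex $v$ to $U$ merges $v$ and the components adjacent to it into one component. If this component contains two marked components of $G[U]$, or is unbalanced and contains one, then the number of blocks decreases. In every other case the type is unchanged.

\para\label{complex}
Let $U^\circ$ be the union of the unbalanced components of $G[U]$, and put
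$$M_U=H^0(X_{U^\circ},\OO(-b)),$$
where $b$ is restricted to $U^\circ$. For a type $\tau$, define a complex $\CC(b,\tau)$ by
$$\CC^s(b,\tau)=\bigoplus M_U,$$
the sum being taken over the sets $U\supset B$ of type $\tau$ with $|U|=s$. The component $M_U\to M_{U\cup\{v\}}$ of the differential is the pullback, multiplied by $(-1)^{\#\{u\in U\mid u<v\}}$. By \pref{types}, a set lying between two sets of type $\tau$ has type $\tau$, so this is a complex.

\begin{theorem}\label{hochster}
We have $H^r_\m(S/I)_a=0$ unless $a\le0$. For $b\in\mathbb N^n$,
$$\dim_KH^r_\m(S/I)_{-b}=\sum_\tau\Bigl(\prod_{D\in\tau}(b(D)-1)\Bigr)\dim_KH^{r-|\tau|}(\CC(b,\tau)).$$
\end{theorem}

For $I=J_G$ this is another form of the decomposition in \cite{AM}. The proof occupies the rest of the section.

\para
We first prove the vanishing. Since $T(I_U)$ is the tensor product of the modules $T(I_C)$, by Lemma~\ref{filt} and \pref{facts} it suffices to prove it for $T(I_C)$ with $G[C]$ connected.

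If $C$ is balanced, then $T(I_C)=T(I_2(C))$ and Lemma~\ref{gb} applies. Otherwise $|C|\ge3$, because $G$ is simple. Either $Q_C$ is spanned by one quadric, or it is $\ell\cdot K[x,y]_1$ for some $\ell$ of degree one, or it contains two coprime quadrics. In each case, for a general choice of the coordinate $y$, multiplication by $y$ is a bijection $A_d\to A_{d+1}$ for all $d\ge3$. So $T(I_C)$ is a free $K[y_i\mid i\in C]$-module generated in degree $\one$. Its local cohomology lies in degrees $\le0$.

\para\label{ss}
For a vertex $v$, let $\Gamma_v$ be the complex
$$S[x_v^{-1}]\oplus S[y_v^{-1}]\longrightarrow S[x_v^{-1},y_v^{-1}]$$
in cohomological degrees $0$ and $1$. Put $\Gamma_U=S/I\otimes_S\bigotimes_{v\in U}\Gamma_v$. The \v Cech complex of $S/I$ on all $2n$ variables is the total complex of the cube formed by the $\Gamma_U$, with $\Gamma_U$ shifted by $|U|$.

No variable from a column outside $U$ is inverted in $\Gamma_U$. Hence $(\Gamma_U)_{-b}=0$ unless $U\supset B$. If $U\supset B$, then $(\Gamma_U)_{-b}$ computes $H^*(X_U,\OO(-b))$ from the two standard charts on each factor $\PP^1$. Filtering by $|U|$ gives a spectral sequence
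$$E_1^{s,j}=\bigoplus_{U\supset B,\ |U|=s}H^j(X_U,\OO(-b))\ \Longrightarrow\ H^{s+j}_\m(S/I)_{-b},$$
in which $d_1$ is the signed sum of the pullbacks.

Let $U$ have type $\tau$. Then $X_U$ is the product of the curves $\Lambda_D$, the finite scheme $X_{U^\circ}$, and some projective lines on which $\OO(-b)$ is trivial. On $\Lambda_D$ this bundle has degree $-b(D)<0$. By the K\"unneth formula, its cohomology on $X_U$ lies in degree $|\tau|$ only, and equals $N_\tau\otimes M_U$, where
$$N_\tau=\bigotimes_{D\in\tau}H^1(\Lambda_D,\OO(-b)),\qquad \dim_KN_\tau=\prod_{D\in\tau}(b(D)-1).$$
The map $d_1$ preserves $j$, so by \pref{types} it has no component between different types. Therefore, as complexes,
$$E_1^{\bullet,j}=\bigoplus_{|\tau|=j}N_\tau\otimes\CC(b,\tau).$$
It remains to show that every cycle of $N_\tau\otimes\CC(b,\tau)$ is a permanent cycle.

\para
We do this by supporting the classes of different blocks at unrelated points. The device is modeled on the use of generic points for subspace arrangements by Ziegler and \v Zivaljevi\'c \cite{ZZ}.

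Fix $\tau$, put $h=|\tau|$, and choose a vertex $c_D$ in each block $D$. Call $U\supset B$ \emph{separating} if the vertices $c_D$ lie in distinct balanced components of $G[U]$. If $U$ is not separating, then the projection of $X_U$ to the $h$ factors indexed by the $c_D$ is a proper closed subset of $(\PP^1)^h$. Choose a point $(P_D)_D$ outside these finitely many subsets. Let $Z_U\subset X_U$ be the locus where the coordinate $c_D$ equals $P_D$ for every $D$. Thus $Z_U=\emptyset$ unless $U$ is separating.

Let $\ell_D\in L_{c_D}$ be an equation of $P_D$. For each $U\supset B$, tensor $\Gamma_U$ with the \v Cech complex on the forms $\ell_D$, and take the part of degree $-b$. The resulting cube maps naturally to the cube of \pref{ss}. So we obtain a map of spectral sequences ${}'E\to E$, where
$${}'E_1^{s,j}=\bigoplus_{U\supset B,\ |U|=s}H^j_{Z_U}(X_U,\OO(-b)).$$
The cohomology of a line bundle on $\PP^1$ with support in a point lies in degree one. By the K\"unneth formula, ${}'E_1^{s,j}=0$ for $j<h$. The higher differentials decrease $j$, so every cycle in the row $h$ of ${}'E_1$ is permanent.

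Suppose that $U$ has type $\tau$ and $U\cup\{v\}$ does not. By \pref{types}, the set $U\cup\{v\}$ is not separating, so $Z_{U\cup\{v\}}=\emptyset$. Hence the sets of type $\tau$ give a subcomplex of the row $h$, namely
$${}'N_\tau\otimes\CC(b,\tau),\qquad {}'N_\tau=\bigotimes_{D\in\tau}H^1_{P_D}(\Lambda_D,\OO(-b)).$$
Here $P_D$ is viewed as a point of $\Lambda_D$ through the coordinate $c_D$. Since $\Lambda_D\setminus\{P_D\}$ is affine, the map ${}'N_\tau\to N_\tau$ is surjective. Every cycle of $N_\tau\otimes\CC(b,\tau)$ is thus the image of a permanent cycle. So $E_2=E_\infty$, and Theorem~\ref{hochster} follows. \qed

\section{Properties of Graphs}

We now take $I=\II_G$. The results hold in every characteristic.

\para\label{parity}
An edge $\{i,j\}$ imposes the condition $(x_i:y_i)=(y_j:x_j)$. So a connected set $C$ is balanced if and only if $G[C]$ is bipartite. In that case the curve attached to a block $D\subset C$ records which vertices of $D$ lie in the same color class. A type is therefore a set of disjoint nonempty subsets of $B$, each with an unordered division into two classes, one of which may be empty.

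If $G[C]$ is not bipartite, then $X_C=\operatorname{Spec}K[z_C]/(z_C^2-1)$, where $z_C=x_v/y_v$ for any $v\in C$. Trivializing the line bundles by the sections $y_v$, we get
$$M_U\cong K[z_C\mid C\text{ is a nonbipartite component of }G[U]]\,/\,(z_C^2-1).$$
The pullback sends $z_C$ to $z_{C'}$, where $C'$ is the component containing $C$. Thus $\CC(b,\tau)$ is defined by the graph alone and depends on $b$ only through $B$. We denote it by $\CC(B,\tau)$. Let $\nu(\tau)$ be the number of blocks with at least two vertices.

\begin{theorem}\label{formulas}
As $(B,\tau,s)$ ranges over the triples with $H^s(\CC(B,\tau))\ne0$,
$$\depth S/\II_G=\min\{s+|\tau|\},\qquad \reg S/\II_G=\max\{s-|B|+\nu(\tau)\}.$$
\end{theorem}

\begin{proof}
The coefficient of $\tau$ in Theorem~\ref{hochster} is nonzero if and only if $b(D)\ge2$ for all blocks $D$. Among such $b$ with support $B$, the least value of $|b|$ is $|B|+|\tau|-\nu(\tau)$. The cohomological degree is $r=s+|\tau|$, and both formulas follow.
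\end{proof}

\begin{theorem}\label{equality}
For every graph $G$ on $[n]$ we have $\reg S/\II_G\le n$. Equality holds if and only if every component of $G$ is an odd cycle.
\end{theorem}

\begin{proof}
The inequality is a case of Theorem~\ref{main}. Regularity is additive over components, so assume that $G$ is connected. Since $s\le n$ and $\nu(\tau)\le|B|/2$, Theorem~\ref{formulas} shows that equality holds if and only if $H^n(\CC(\emptyset,\emptyset))\ne0$. This is the cokernel of
$$\bigoplus_{v\in[n]}M_{[n]\setminus\{v\}}\longrightarrow M_{[n]} .$$
The image contains the constants, so the cokernel is zero if $G$ is bipartite. Otherwise $M_{[n]}=K\oplus Kz$, and $z$ lies in the image if and only if $G\setminus v$ is nonbipartite for some $v$.

Hence equality means that $G$ is not bipartite, while every $G\setminus v$ is. A shortest odd cycle has no chord, so this happens exactly when $G$ is an odd cycle.
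\end{proof}

Ene, Rinaldo and Terai \cite{ERT} proved that $\reg S/J_G\le n-\omega+1$ if $G$ is connected and has a clique on $\omega$ vertices. Here is the corresponding improvement of \eqref{conj}.

\begin{proposition}\label{clique}
If $G$ has a clique on $\omega\ge3$ vertices, then
$$\reg S/\II_G\le n-\omega+3.$$
\end{proposition}

\begin{proof}
For a finite set $Z'$ and sets $N_1,\ldots,N_k$, let $\mathcal L(Z';N_1,\ldots,N_k)$ be the complex with basis the subsets $Y\subset Z'$ meeting every $N_i$. Here $Y$ has degree $|Y|$, and the differential adds one element with the usual sign. This complex has no cohomology in degrees above $k$. For $k=0$ it is exact, or is $K$ in degree zero. For $k>0$ it is the kernel of the surjection
$$\mathcal L(Z';N_1,\ldots,N_{k-1})\longrightarrow\mathcal L(Z'\setminus N_k;N_1,\ldots,N_{k-1}),$$
so the assertion follows by induction.

Let $Z$ be the clique. Fix $B$ and $\tau$, and filter $\CC(B,\tau)$ by $|U\setminus Z|$. The associated graded complex is a direct sum of complexes $\CC_W$, for $W\subset[n]\setminus Z$. The terms of $\CC_W$ are the spaces $M_{W\cup Y}$, where $Y\subset Z$ and $W\cup Y\supset B$ has type $\tau$. We grade $\CC_W$ by $|Y|$, and claim that
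$$H^j(\CC_W)=0\qquad\text{for } j>\max\{3,\ |B|-|\tau|\}.$$

We may assume that $\CC_W$ has a term with $|Y|\ge3$. Any such $Y$ lies in a nonbipartite component of $G[W\cup Y]$, whose variable we denote by $z$. The other components are those components of $G[W]$ which have no neighbor in $Y$. So the blocks of $\tau$ come from certain components $C_1,\ldots,C_{|\tau|}$ of $G[W]$. A set $Y$ with $|Y|\ge3$ occurs in $\CC_W$ if and only if

(1) $Y$ has no neighbor in $C_1,\ldots,C_{|\tau|}$, and

(2) $Y$ contains $B\cap Z$ and has a neighbor in every other bipartite component of $G[W]$ which meets $B$.

\noindent Condition (2) says that $Y$ meets each of $k$ given sets $N_1,\ldots,N_k$, where $k\le|B|-|\tau|$.

The space $M_{W\cup Y}$ has the basis
$$z^e\prod_{C\in F}(z_C-z),$$
where $e\in\{0,1\}$ and $F$ is a set of nonbipartite components of $G[W]$ with no neighbor in $Y$. A pullback kills this element if the added vertex has a neighbor in a member of $F$. Otherwise it sends it to the basis element with the same $(e,F)$. Therefore, in degrees $\ge3$, the complex $\CC_W$ agrees with a direct sum of complexes $\mathcal L(Z';N_1,\ldots,N_k)$, one for each $(e,F)$. Their cohomology agrees in degrees $\ge4$, which proves the claim.

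Now $H^s(\CC(B,\tau))\ne0$ implies $s\le n-\omega+\max\{3,|B|-|\tau|\}$. Since $\nu(\tau)\le|\tau|\le|B|$, Theorem~\ref{formulas} gives the bound.
\end{proof}

\begin{example}
Let $G$ be complete with $n\ge3$. Then $G[U]$ is nonbipartite exactly when $|U|\ge3$.

The complex $\CC(\emptyset,\emptyset)$ is the direct sum of the exact complex of all subsets and the complex of subsets of size at least three. Its only cohomology is $H^3$, of dimension $\binom{n-1}{2}$.

For $B\ne\emptyset$, the complex $\CC(B,\emptyset)$ consists of two copies of the complex of sets $U\supset B$ with $|U|\ge3$. It has cohomology only in degree $3$ if $|B|\le2$, and only in degree $n$ if $B=[n]$. Otherwise it is exact. The only other type has the single block $B$, with $|B|\le2$, and its complex has cohomology only in degree $2$.

So $H^r_\m(S/\II_G)\ne0$ exactly for $r=3$ and $r=n$, and the depth and regularity both equal $3$. This recovers the values found in \cite{HK}, and shows that Proposition~\ref{clique} is sharp for every $\omega\ge3$.
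\end{example}

\begin{thebibliography}{99}

\bibitem{AM} J. \`Alvarez Montaner, Local cohomology of binomial edge ideals and their generic initial ideals, \emph{Collect. Math.} \textbf{71} (2020).

\bibitem{BS} D. Bayer and M. Stillman, On the complexity of computing syzygies, \emph{J. Symbolic Comput.} \textbf{6} (1988).

\bibitem{Br} S. Bravyi, Efficient algorithm for a quantum analogue of 2-SAT, arXiv:quant-ph/0602108.

\bibitem{CLO} D. Cox, J. Little and D. O'Shea, \emph{Ideals, Varieties, and Algorithms}, Springer.

\bibitem{DJS} D. Dey, A. V. Jayanthan and S. Sane, Classification of unmixed parity binomial edge ideals of cactus and chordal graphs, arXiv:2603.16175.

\bibitem{ERT} V. Ene, G. Rinaldo and N. Terai, Licci binomial edge ideals, \emph{J. Combin. Theory Ser. A} \textbf{175} (2020).

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle and J. Rauh, Binomial edge ideals and conditional independence statements, \emph{Adv. in Appl. Math.} \textbf{45} (2010).

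\bibitem{HMSW} J. Herzog, A. Macchia, S. Saeedi Madani and V. Welker, On the ideal of orthogonal representations of a graph in $\mathbb R^2$, \emph{Adv. in Appl. Math.} \textbf{71} (2015).

\bibitem{HK} D. T. Hoang and T. Kahle, Hilbert--Poincar\'e series of parity binomial edge ideals and permanental ideals of complete graphs, \emph{Collect. Math.} \textbf{72} (2021).

\bibitem{KK} T. Kahle and J. Kr\"usemann, Binomial edge ideals of cographs, \emph{Rev. Un. Mat. Argentina} \textbf{63} (2022).

\bibitem{KSW} T. Kahle, C. Sarmiento and T. Windisch, Parity binomial edge ideals, \emph{J. Algebraic Combin.} \textbf{44} (2016).

\bibitem{KS} D. Kiani and S. Saeedi Madani, The Castelnuovo--Mumford regularity of binomial edge ideals, \emph{J. Combin. Theory Ser. A} \textbf{139} (2016).

\bibitem{Ku} A. Kumar, Regularity of parity binomial edge ideals, \emph{Proc. Amer. Math. Soc.} \textbf{149} (2021).

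\bibitem{MM} K. Matsuda and S. Murai, Regularity bounds for binomial edge ideals, \emph{J. Commut. Algebra} \textbf{5} (2013).

\bibitem{MaMe} E. Mayr and A. Meyer, The complexity of the word problems for commutative semigroups and polynomial ideals, \emph{Adv. Math.} \textbf{46} (1982).

\bibitem{Oh} M. Ohtani, Graphs and ideals generated by some 2-minors, \emph{Comm. Algebra} \textbf{39} (2011).

\bibitem{Sb} E. Sbarra, Upper bounds for local cohomology for rings with given Hilbert function, \emph{Comm. Algebra} \textbf{29} (2001).

\bibitem{ZZ} G. M. Ziegler and R. T. \v Zivaljevi\'c, Homotopy types of subspace arrangements via diagrams of spaces, \emph{Math. Ann.} \textbf{295} (1993).

\end{thebibliography}

\end{document}
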